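\documentclass[aps,pra,onecolumn,amsmath,amssymb,notitlepage]{revtex4-1}
\begin{document}

\title{Self-bound droplets in Bose-Bose mixtures at finite temperature:
loss of the critical particle number and a droplet-to-droplet transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the equilibrium phase diagram of a finite
Bose-Bose droplet as a function of particle number $N$ and temperature $T$.
Earlier numerical work, based on a fitted thermal free energy, found a
critical particle number that grows with $T$ and diverges at a threshold
temperature $T_{\rm th}$. We use the unfitted free energy of a droplet in
contact with its vapor, which gives the leading order near the mean-field
collapse, and prove that it leads to a different diagram. A bound droplet
exists for every $N>0$ and $T>0$, and heating always strengthens its binding.
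For $T\le0.08T_{\rm th}$, the droplet-to-gas threshold is replaced by a
first-order transition between the quantum droplet and a dilute droplet held
together by thermal fluctuations. The transition line starts at the
zero-temperature binding threshold and moves to smaller $N$ as $T^{3/2}$. For
$T\ge0.31T_{\rm th}$, the droplet is unique and stable at every $N$, and no
collective mode softens. Small thermal droplets have a binding free energy
proportional to $T^4N^3$ and a discrete breathing mode below the
particle-emission threshold.
\end{abstract}
\maketitle

\section{Introduction}

Binary Bose mixtures with inter-species attraction can form dilute self-bound
droplets, in which the Lee-Huang-Yang (LHY) energy balances the mean-field
attraction \cite{Petrov,Cabrera,Semeghini}. A basic property of these droplets
is their minimum size. In Petrov's reduced units, a zero-temperature droplet is
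bound for $N>N_m\simeq22.55$, and it remains metastable down to
$N_c\simeq18.65$ \cite{Petrov}.

Temperature has generally been found to work against binding. Bulk
calculations at zero pressure give a threshold $T_{\rm th}$ above which the
liquid disappears \cite{WHL,OA,Guebli}. For finite droplets, Wang, Liu and Hu
\cite{WLH} solved an extended Gross-Pitaevskii equation (GPE) with a fitted
thermal term. In their phase diagram $N_c$ reaches $30.9$ at $0.6T_{\rm th}$
and diverges at $T_{\rm th}$, and the collective modes soften at the
boundary. A rising critical number was also found for dipolar droplets
\cite{Aybar}. More recently, thermal fragmentation has been studied using
zero-temperature droplet energies \cite{VanLoock}.

Path-integral Monte Carlo simulations, however, show that the bulk liquid
coexists with a vapor at nonzero pressure, and that this coexistence extends
to high temperature \cite{Spada} (see also Refs.~\cite{He,Son}). In dipolar
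gases, thermal fluctuations can favor density modulation \cite{Baena}. To our
knowledge, the corresponding phase diagram of a \emph{finite} Bose-Bose droplet
has not been obtained.

In this work, we derive it. We keep the full thermal free energy of the stiff
Bogoliubov branch, which is known from Bogoliubov-Popov theory \cite{OG}, and
measure it from that of the vapor. At low density it contains an attraction
proportional to $-Tn^{3/2}$, of the kind familiar from the
Halperin-Lubensky-Ma mechanism \cite{HLM}. We show that this term removes the
critical particle number and creates a second type of droplet. We also give
explicit temperature bounds for the transition between the two types. The
functional is justified by power counting, as is the zero-temperature theory
\cite{Petrov}. The phase diagram is then proved for this functional, without a
variational approximation.

\section{Extended Gross-Pitaevskii equation for a droplet in its vapor}

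We set $\hbar=m=k_B=1$ and consider two equally populated species, with
couplings $g=4\pi a$ and $g_{12}=-(1+\delta)g$, where $0<\delta\ll1$. To
leading order in $\delta$, the units of density and energy
\cite{Petrov,WLH} are
\begin{equation}
n_0=\frac{25\pi}{16384}\frac{\delta^2}{a^3},\qquad
\frac1{\xi^2}=\frac{\delta\,gn_0}{6}.
\end{equation}
We measure temperature by $\tau=T/(gn_0)$. The threshold
$T_{\rm th}\simeq0.0222\,\delta^2/a^2$ of Refs.~\cite{WHL,WLH} corresponds to
$\tau\simeq0.369$. At fixed $\tau$, the thermal energy exceeds the binding
energy per atom by a factor of order $1/\delta$. Thermal quasiparticles are
therefore free to leave the droplet, and equilibrium requires a surrounding
vapor.

In terms of $\psi_\pm=(\psi_1\pm\psi_2)/\sqrt2$, the interaction energy
density is
\begin{equation}
-\frac{\delta g}{4}\left(|\psi_+|^2+|\psi_-|^2\right)^2
+\frac g2\left(1+\frac\delta2\right)
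\left(\psi_+^*\psi_-+\psi_-^*\psi_+\right)^2 .
\end{equation}
The condensate $\Phi$, of density $n$, belongs to $\psi_+$. Fluctuations of
$\psi_-$ have the spectrum $[\epsilon_q(\epsilon_q+2gn)]^{1/2}$, with
$\epsilon_q=q^2/2$. They supply the LHY energy and a thermal term.
Fluctuations of $\psi_+$ couple directly to $\Phi$ only through $\delta g$. At
leading order they form an ideal gas whose free energy is independent of $n$.

Setting $a=1$, we have $n\sim T\sim\delta^2$, $\xi^{-2}\sim\delta^3$, and a
spin healing length $\ell=(gn)^{-1/2}\sim\delta^{-1}$. The mean-field, LHY,
thermal and kinetic energy densities are all of order $\delta^5$. The omitted
terms have the following relative sizes, up to logarithms.
\begin{enumerate}
\item An extra loop costs $g/\ell\sim\delta$, or $gT\ell\sim\delta$ for
thermal modes. Hence the thermal term is used outside the critical region,
unlike in the Popov theory of a single species near its transition.
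\item Gradient and chemical-potential corrections to the fluctuation spectrum
cost $(\ell/\xi)^2\sim\delta$.
\item Fluctuations on the scale $\xi$, including the modes with an imaginary
Bogoliubov frequency, cost $T/(n_0\xi)\sim\delta^{3/2}$.
\item The local density approximation fails only in the tail
$n\lesssim\delta n_0$. This shifts the emission threshold by a relative amount
of order $\delta^{1/2}$.
\end{enumerate}

The vapor is nearly saturated. Each species has density
$n_B=\zeta(3/2)(T/2\pi)^{3/2}$, up to a deficit of order
$T/\xi\sim\delta^{7/2}$. A vapor atom at rest has the Hartree-Fock energy
$(2g+g_{12})n_B\simeq gn_B$. We let $N$ count the atoms in excess of the
saturated vapor, and measure the free energy from the state in which these
atoms are spread uniformly at vanishing density. This subtracts from the local
free energy its value at $n=0$ and its linear term $gn_Bn$. The vapor deficit
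is negligible compared with $N$ in a box of side $L\ll\xi\delta^{-1/2}$. We
accordingly take $\delta\to0$ at fixed $\tau$ and $N/(n_0\xi^3)$, and then
$L/\xi\to\infty$.

From now on, lengths are in units of $\xi$, densities in units of $n_0$, and
$N$ in units of $n_0\xi^3$. With $n=|\phi|^2$ and $K=\frac12\int|\nabla\phi|^2$,
the free energy is
\begin{align}
\mathcal F[\phi]&=K+\int f(n),\qquad f(n)=-\tfrac32n^2+n^{5/2}+w(n),
\label{eq:F}\\
w(n)&=\Theta(n)-\Theta(0)-b\tau^{3/2}n,\\
\Theta(n)&=\frac{15\pi^2}{8}\,\tau\int\frac{d^3q}{(2\pi)^3}
\ln\left(1-e^{-E_q/\tau}\right),\qquad
E_q=\sqrt{\epsilon_q(\epsilon_q+2n)} .
\end{align}
Here $b\tau^{3/2}=\Theta'(0)$ is the vapor shift $gn_B$ in reduced units, so
that $b=(15\pi^2/8)\zeta(3/2)(2\pi)^{-3/2}\simeq3.07$.

For $n\gg\tau$, we have $\Theta\simeq-\pi^4\tau^4/(48n^{3/2})$, which is the
phonon term of Ref.~\cite{WLH}. There it is multiplied by a fitted exponential
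that vanishes as $n\to0$. The exact $\Theta$ tends instead to the ideal-gas
value $\Theta(0)\propto-\tau^{5/2}$.

Each mode contributes an increasing concave function of $E_q$, and $E_q$ is
increasing and concave in $n$. Thus $\Theta$ is negative, increasing and
concave, which gives
\begin{equation}
0\le w(n)+b\tau^{3/2}n\le\min\{b\tau^{3/2}n,\ |\Theta(0)|\}.
\label{eq:wbound}
\end{equation}
In Appendix~\ref{app:f} we show that $f'''>0$ and that
\begin{equation}
f(n)=-\frac{5\pi}{4}\tau n^{3/2}-\frac32n^2+R(n),\qquad
0\le R''(n)\le C(\sqrt\tau+\sqrt n),
\label{eq:small}
\end{equation}
with $R(0)=R'(0)=0$. Throughout, $C$ denotes a constant that may change from
line to line.

\subsection{Time-independent GPE}

The equilibrium free energy $F(N,\tau)$ is the infimum of $\mathcal F$ at
$\int n=N$. A minimizer solves
\begin{equation}
\hat L_-\phi\equiv\left[-\tfrac12\nabla^2+f'(n)-\mu\right]\phi=0 .
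\label{eq:GPE}
\end{equation}
Up to a phase and a translation, it is positive, radial and decreasing
\cite{GNN}. We call a normalizable solution with these properties a droplet.

The quantities $k=K/N^{1/3}$ and $p=N^{-1}\int f$ are unchanged by the
stretching $\phi(\mathbf x)\to\phi(\mathbf x/s)$, which multiplies $N$ by
$s^3$. Therefore
\begin{equation}
\frac FN=G(y)\equiv\inf_\phi\,(ky+p),\qquad y=N^{-2/3},
\label{eq:G}
\end{equation}
where the infimum no longer has a constraint. The function $G$ is concave, and
the value of $k$ for a minimizer is the slope of a supporting line. Stretching
a minimizer gives
\begin{equation}
\mu=\frac FN-\frac23\frac KN=G-\frac23ky .
\label{eq:mu}
\end{equation}
We also have $p\ge\mu_0\equiv\min_nf(n)/n$, which is finite.

\subsection{Bogoliubov equations}

For the dynamics we adopt the isothermal time-dependent GPE, as in
Ref.~\cite{WLH}. This assumes that the thermal quasiparticles follow the
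droplet. Their transit time is shorter than the droplet period by a factor of
order $\delta^{1/2}$. With $\hat L_+=\hat L_-+2nf''(n)$, the frequencies obey
$\hat L_-\hat L_+v=\omega^2v$, and the continuum starts at $\omega=|\mu|$. The
bottom of the radial spectrum is
\begin{equation}
\omega_0^2=\inf_{v\perp\phi}
\frac{\langle v,\hat L_+v\rangle}{\langle v,\hat L_-^{-1}v\rangle}.
\label{eq:ray}
\end{equation}
For the dilation mode $D=r\phi'+\frac32\phi$, differentiating
Eq.~(\ref{eq:GPE}) yields
\begin{equation}
\hat L_+D=X\phi,\qquad X=3nf''-2(f'-\mu),\qquad \frac{dX}{dn}=f''+3nf'''.
\label{eq:X}
\end{equation}

\section{Results and discussions}

The phase diagram is summarized in Table~\ref{tab}. We first show that it has
no gas region. We then establish the first-order line and its absence at
higher temperature, and finally describe the thermal droplet.

\begin{table}[h]
\caption{\label{tab}Equilibrium states of the functional (\ref{eq:F}). The
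values $\tau=1/32$ and $\tau=1/9$ correspond to $0.085T_{\rm th}$ and
$0.30T_{\rm th}$.}
\begin{ruledtabular}
\begin{tabular}{ll}
$\tau=0$ \cite{Petrov} & gas for $N<N_m$, quantum droplet for $N>N_m$\\
$0<\tau\le1/32$ & thermal droplet for $N<N_t(\tau)$, quantum droplet for
$N>N_t(\tau)$, first-order transition\\
$1/32<\tau<1/9$ & droplet for every $N$; the first-order transition
disappears in this range\\
$\tau\ge1/9$ & exactly one droplet for every $N$, stable and varying smoothly
with $N$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Binding at every particle number}
\label{sec:exist}

\emph{For every $N>0$ and $\tau>0$, the free energy $F(N,\tau)$ is negative,
is attained by a droplet, and decreases strictly with $\tau$.}

Take a smooth, compactly supported $\phi$ of norm $N$, and let
$\phi_s=s^{3/2}\phi(s\mathbf x)$. By Eq.~(\ref{eq:small}),
\begin{equation}
\mathcal F[\phi_s]=s^2K-s^{3/2}\,\frac{5\pi\tau}{4}\int n^{3/2}+O(s^3),
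\end{equation}
which is negative for small $s$. Hence $F<0$.

Existence follows by the standard argument (see, e.g., Ref.~\cite{JL}). By
rearrangement, a minimizing sequence can be taken radial and decreasing. It is
bounded in $H^1$, since $K\le\mathcal F-\mu_0N$. Radial $H^1$ functions embed
compactly in $L^3$ and $L^5$ \cite{Strauss}, and $|f|\le C(n^{3/2}+n^{5/2})$.
A subsequence therefore has a weak limit $\phi$, of norm $N'\le N$, with
$\mathcal F[\phi]\le F<0$. If $N'<N$, stretching $\phi$ to norm $N$ lowers the
negative number $ky+p$ and multiplies it by a larger norm. This would give a
free energy below $F$. Thus $N'=N$ and $\phi$ is a minimizer. By
Eq.~(\ref{eq:mu}), $\mu<0$, so the emission threshold never closes.

For the temperature dependence, the entropy density $S=-\partial_\tau\Theta$
is a positive constant times $\int d^3q\,\sigma(E_q/\tau)$, where
$\sigma'(x)=-x/[4\sinh^2(x/2)]$. This derivative is negative and increasing.
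Since $E_q$ is concave in $n$, $S(n)$ is strictly convex, and
\begin{equation}
\partial_\tau f(n)=-\left[S(n)-S(0)-S'(0)n\right]<0\qquad(n>0).
\end{equation}
Using the minimizer at one temperature as a trial state at a higher one
completes the proof.

The existence argument also bears on the fitted functional of
Ref.~\cite{WLH}. Its thermal term is negative and bounded in magnitude by
$Cn^{3/2}$. That functional therefore has a bound global minimizer for all
$N>N_m$ at every temperature. Where the line $N_c(T)$ of Ref.~\cite{WLH} lies
above $N_m$, it can mark the end of one branch of solutions, but not the
boundary of a gas phase.

\subsection{A finite-temperature phase diagram}

\subsubsection{First-order transition at low temperature}

\emph{For $0<\tau\le1/32$, there is a particle number $N_t(\tau)$ at which
the kinetic energy and the chemical potential of the equilibrium droplet
jump.}

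We show that a whole interval of $k$ is never selected in Eq.~(\ref{eq:G}).
The sharp Gagliardo-Nirenberg inequalities \cite{Weinstein} read
\begin{equation}
\int n^{3/2}\le\frac{2}{\sqrt{M_2}}(2K)^{3/4}N^{3/4},\qquad
\int n^2\le\frac{4}{3^{3/2}M_3}(2K)^{3/2}N^{1/2}.
\label{eq:GN}
\end{equation}
Here $M_j=\int Q_j^2$, where $Q_j$ is the positive decaying solution of
$-\nabla^2Q+Q=Q^j$. The actions of these solutions, $M_2/3$ and $M_3$, are
well known \cite{Linde} and give $M_2\simeq131$ and $M_3\simeq18.9$. We need
only $M_2>130$ and $M_3>18.5$. With Eq.~(\ref{eq:small}), every $\phi$
satisfies
\begin{equation}
-p/k\le\Gamma(k)\equiv1.16\,\tau k^{-1/4}+0.18\,k^{1/2}.
\label{eq:Gamma}
\end{equation}
For $\tau\le1/32$, we have $\Gamma(1/16)\le0.1175$. Hence $\Gamma<0.12$ on a
nonempty interval $(k_-,k_+)$, with $k_+<4/9$. As $\tau\to0$, $k_-=O(\tau^4)$
and $k_+\to4/9$.

Now consider a Gaussian with central density $n_c=0.7$. Since $w\le0$,
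\begin{equation}
k_G=\frac{3\pi}{4}n_c^{2/3}<1.858,\qquad
p_G\le-\frac{3n_c}{2^{5/2}}+\left(\frac{2n_c}{5}\right)^{3/2}<-0.223 .
\end{equation}
Thus $G(y)\le k_G(y-0.12)$, with $k_G>k_+$. Suppose that a minimizer had
$k\in(k_-,k_+)$. Then $0>G(y)>k(y-0.12)$, so $y<0.12$ and
$G(y)>k_G(y-0.12)$. This is a contradiction.

Minimizers occur on both sides of the excluded interval. At large $y$, the
bound $ky\le|\mu_0|$ forces $k\le k_-$. Since $k\Gamma(k)$ is increasing, any
state with $k\le k_-$ has
\begin{equation}
ky+p\ge-0.12\,k_- ,
\label{eq:dil}
\end{equation}
and the Gaussian does better than this at small $y$. By concavity, the
selected $k$ is nonincreasing in $y$. There is thus exactly one
$y_t=N_t^{-2/3}$ at which it crosses the interval. The state has $k\le k_-$
for $N<N_t$, and we call it the thermal droplet. It has $k\ge k_+$ for
$N>N_t$, and this is the continuation of Petrov's quantum droplet. By
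Eq.~(\ref{eq:mu}), $\mu$ drops at $N_t$ by at least $\frac23y_t(k_+-k_-)$.

\emph{As $\tau\to0$, the transition line is}
\begin{equation}
N_t(\tau)=N_m\left[1-\frac{b}{|\mu_m|}\,\tau^{3/2}+o(\tau^{3/2})\right].
\label{eq:Nt}
\end{equation}
Here $\mu_m$ is the chemical potential of the zero-temperature droplet at
$N_m$. If that droplet were not unique, the smallest $|\mu_m|$ should be
taken. The Gaussian above gives the estimate $|\mu_m|\approx0.15$.

To prove Eq.~(\ref{eq:Nt}), let $p_0$ denote $p$ at $\tau=0$. The binding
threshold is defined by $y_m=N_m^{-2/3}=\sup_\phi(-p_0/k)$, so that
$ky_m+p_0\ge0$ for every $\phi$.

We need a compactness property. Consider radial states of norm $N_m$ with
$ky_m+p_0\to0$ and with $k$ bounded away from zero. As in
Sec.~\ref{sec:exist}, a subsequence has a weak limit with negative potential
energy and nonpositive total energy. The definition of $y_m$ then forces the
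limit to have norm $N_m$ and zero energy, so $k$ converges too. The bound
$-p_0/k\le0.18k^{1/2}$ keeps $k$ away from zero along a maximizing sequence.
Hence zero-energy droplets exist at $N_m$, and one of them, $\phi_m$, has the
smallest value $k=k_m$. By Eq.~(\ref{eq:mu}), $|\mu_m|=\frac23k_my_m$.

Use $\phi_m$ as a trial state. Equation~(\ref{eq:wbound}),
$\Theta(0)=O(\tau^{5/2})$ and dominated convergence give
\begin{equation}
G(y)\le k_m(y-y_m)-b\tau^{3/2}+o(\tau^{3/2}).
\end{equation}
Equation~(\ref{eq:dil}) and continuity give $G(y_t)\ge-O(\tau^4)$. Therefore
$k_m(y_t-y_m)\ge b\tau^{3/2}[1-o(1)]$.

Conversely, take a minimizer at $y=y_t-\tau^2$. For small $\tau$ it has
$k\ge k_+$ and $y>y_m$. By Eq.~(\ref{eq:wbound}),
\begin{equation}
0>G(y)\ge k(y-y_m)+(ky_m+p_0)-b\tau^{3/2}.
\end{equation}
Both of the first two terms are nonnegative. Thus $ky_m+p_0\to0$, and
compactness gives $\liminf k\ge k_m$. It follows that
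$k_m(y_t-y_m)\le b\tau^{3/2}[1+o(1)]$. The two bounds prove
Eq.~(\ref{eq:Nt}).

The sign of this shift has a simple origin. An atom in the vapor pays the
repulsive exchange energy $gn_B$. An atom in a cold, dense droplet avoids it,
because thermal spin excitations are expelled from the liquid.

\subsubsection{A single stable droplet at higher temperature}

\emph{For $\tau\ge1/9$, Eq.~(\ref{eq:GPE}) has exactly one droplet solution
for each $N>0$. It varies smoothly with $N$, it has $d\mu/dN<0$, and its
Bogoliubov frequencies are real. The only zero modes are the phase and the
translations.}

The proof has two steps. In Appendix~\ref{app:f} we show that
\begin{equation}
f''(n)+3nf'''(n)>9\sqrt\tau-3\qquad\text{for all }n>0 .
\label{eq:cond}
\end{equation}
For $\tau\ge1/9$, Eq.~(\ref{eq:X}) then implies that $X$ decreases strictly
with $r$ in any droplet. In Appendix~\ref{app:u} we show that this makes
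$\hat L_+$ strictly positive on radial perturbations that conserve $N$, and we
deduce the statement.

In this range, which includes $T_{\rm th}$ and all fixed $\tau$ above it, there
is no metastable droplet, no first-order transition and no soft mode.

\subsection{The free energy and breathing mode of thermal droplets}

Consider either $N\to0$ at fixed $\tau$, or $\tau\to0$ with $N<N_t(\tau)$.
\emph{In both limits,}
\begin{align}
F&=-\frac{27}{2M_2^2}\left(\frac{5\pi\tau}{4}\right)^4N^3
\left[1+O(\tau^2N^2)\right]\simeq-0.187\,\tau^4N^3,\label{eq:Fth}\\
0<\omega_0^2&\le\frac89\,\mu^2\left[1+O(\tau^2N^2)\right].\label{eq:br}
\end{align}

In the first limit $k\le|\mu_0|/y$. In the second, $k\le k_-$ and $y\ge y_t$.
In either case $0.18k^{1/2}<y/2$ eventually. Since $G<0$ implies
$y<\Gamma(k)$, we obtain $k\le C(\tau/y)^4$, that is, $K\le C\tau^4N^3$. The
Gagliardo-Nirenberg inequalities then give
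\begin{equation}
\int n^2=O(\tau^6N^5),\qquad
\int n^{5/2}\le CN^{1/4}K^{9/4}=O(\tau^9N^7).
\end{equation}
By Eq.~(\ref{eq:small}), $\mathcal F=K-U+O(\tau^6N^5)$, where
$U=(5\pi\tau/4)\int n^{3/2}$. The first inequality in Eq.~(\ref{eq:GN}) shows
that the minimum of $K-U$ is the leading term of Eq.~(\ref{eq:Fth}). This
minimum is attained by a rescaled $Q_2$, which obeys the same error estimates
and so gives the matching upper bound. The thermal droplet is thus the analog
of the local minimizer known for two focusing powers \cite{Soave}, but here it
is the global minimum.

For Eq.~(\ref{eq:br}), take $v=D$ in Eq.~(\ref{eq:ray}). We have
$\hat L_-(r^2\phi)=-2D$ and the virial identity $2K=-3\int(nf'-f)$. Together
with Eq.~(\ref{eq:X}), these give
\begin{equation}
2\langle D,\hat L_-^{-1}D\rangle=\int r^2n,\qquad
2\langle D,\hat L_+D\rangle=10K+9\int n^2f''.
\end{equation}
Up to relative errors $O(\tau^2N^2)$, the virial identity gives $U=4K/3$.
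Hence $\mu N=-K$ and $10K+9\int n^2f''=K$ to the same accuracy. The
uncertainty relation $K\int r^2n\ge9N^2/8$ now yields the upper bound.

For the lower bound, $\hat L_+\ge0$ on $\phi^\perp$ because $\phi$ is a
minimizer. In both limits the rescaled minimizers converge to $Q_2$, by the
compactness argument of Sec.~\ref{sec:exist} and the uniqueness of $Q_2$
\cite{Kwong}. At $Q_2$ the operator $\hat L_+$ is coercive on radial
perturbations orthogonal to $\phi$; Appendix~\ref{app:u} applies there with
$f\propto-n^{3/2}$. Coercivity persists under this convergence, so
$\omega_0>0$.

Since $8/9<1$, the breathing mode is discrete. These droplets therefore lie
outside Petrov's excitation-forbidden region \cite{Petrov}.

In physical units, Eq.~(\ref{eq:Fth}) reads
\begin{equation}
F\simeq-1.56\times10^3\,k_BT\left(\mathcal Na^2/\lambda_T^2\right)^3,
\end{equation}
where $\mathcal N$ is the number of atoms in the droplet and
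$\lambda_T=(2\pi\hbar^2/mk_BT)^{1/2}$. This does not involve $\delta$. At
nonzero $\delta$, the power counting requires $\tau\gg\delta$ and
$\tau N\gg\delta^{1/2}$, the latter being the condition $|F|\gg k_BT$. For
$a_{12}=-1.05a$ and $T=0.6T_{\rm th}$, $|F|$ reaches $k_BT$ at $N\approx2$.
This is far below the critical number $30.9$ found in Ref.~\cite{WLH} for the
same parameters.

\section{Conclusions}

We have obtained the finite-temperature phase diagram of a finite Bose-Bose
droplet in its vapor, at leading order near the mean-field collapse. The
critical particle number vanishes at any nonzero $\tau$, and heating increases
the binding at every size. The zero-temperature threshold continues as a
first-order line between thermal and quantum droplets, given at low
temperature by Eq.~(\ref{eq:Nt}). This transition is present for
$k_BT\le gn_0/32$ and absent for $k_BT\ge gn_0/9$.

Some questions remain open. We have bracketed the end of the line but have not
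located it. We have not excluded additional transitions at $\tau<1/9$, nor
determined whether the excitation-forbidden region of intermediate droplets
closes on heating. Our results concern equilibrium in a box. They do not
describe a droplet released into vacuum, which cools by evaporation. A box trap
with a nearly saturated thermal cloud, or a path-integral simulation of it,
could test them by finding localized droplets with $N<18.65$.

\appendix

\section{Properties of the free energy density}
\label{app:f}

Let $W=n^{5/2}+\Theta$ be the renormalized one-loop free energy, and let
$\omega_j=2\pi\tau|j|$. In the Matsubara representation, a mode contributes
$(\tau/2)\sum_{j\in\mathbb Z}\ln(E_q^2+\omega_j^2)$ up to a constant. We
factorize
\begin{equation}
E_q^2+\omega^2=(\epsilon_q+z_+)(\epsilon_q+z_-),\qquad
z_\pm=n\pm\sqrt{n^2-\omega^2}.
\end{equation}
Up to cutoff terms linear in $z$, the integral of $\ln(\epsilon_q+z)$ over
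$d^3q/(2\pi)^3$ is $-(2z)^{3/2}/(6\pi)$. Also
$z_+^{3/2}+z_-^{3/2}=(2n-\omega)\sqrt{2n+2\omega}$. Each frequency therefore
contributes $-(5\pi/8)\tau(2n-\omega_j)\sqrt{n+\omega_j}$ to $W$. The
counterterms are at most quadratic in $n$, so three derivatives give the
convergent sum
\begin{equation}
f'''=W'''=\frac{15\pi}{64}\,\tau\sum_{j\in\mathbb Z}
\frac{2n+5\omega_j}{(n+\omega_j)^{5/2}}>0 .
\label{eq:f3}
\end{equation}
Integrating once, we find
\begin{equation}
W''=-\frac{15\pi}{32}\lim_{J\to\infty}\Bigg[\tau\sum_{|j|\le J}
\frac{2n+3\omega_j}{(n+\omega_j)^{3/2}}-\frac6\pi\sqrt{\omega_J}\Bigg].
\end{equation}
To check the integration constant, note that the summand decreases with
$\omega_j$. The sum thus differs from its integral by $O(\tau n^{-1/2})$, and
the right side is $\frac{15}4\sqrt n+o(1)$ at large $n$. This is the required
limit, since $\Theta''\to0$.

The $j=0$ term produces $-(5\pi/4)\tau n^{3/2}$ in Eq.~(\ref{eq:small}). Using
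$\sum_{j=1}^Jj^{-1/2}-2\sqrt J\to\zeta(1/2)<0$, the remainder satisfies
\begin{equation}
R''=\frac{15\pi\tau}{16}\Bigg\{\frac{3|\zeta(1/2)|}{\sqrt{2\pi\tau}}
+\sum_{j\ge1}\left[\frac3{\sqrt{\omega_j}}
-\frac{2n+3\omega_j}{(n+\omega_j)^{3/2}}\right]\Bigg\}.
\label{eq:R}
\end{equation}
Thus $R''(0)$ is a positive multiple of $\sqrt\tau$. Comparing the $j\ne0$ part
of Eq.~(\ref{eq:f3}) with an integral gives $0<R'''\le Cn^{-1/2}$. This proves
Eq.~(\ref{eq:small}).

With $x=n/\tau$, Eqs.~(\ref{eq:f3}) and (\ref{eq:R}) combine into
\begin{align}
f''+3nf'''&=-3+\frac{15\pi}{32}\sqrt\tau
\left[\frac1{\sqrt x}+\frac{6|\zeta(1/2)|}{\sqrt{2\pi}}+\Sigma(x)\right],
\label{eq:J}\\
\Sigma(x)&=2\sum_{j\ge1}\frac{d(x/2\pi j)}{\sqrt{2\pi j}},\qquad
d(t)=3+\frac1{(1+t)^{1/2}}+\frac{1}{2(1+t)^{3/2}}-\frac{9}{2(1+t)^{5/2}} .
\end{align}
We have $d(0)=0$, $d'(0)=10$, $d''(0)=-147/4$, and $d'''>0$ on $[0,1]$. Hence
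$d\ge10t-147t^2/8$ on this interval. For $x\le1$ it follows that
\begin{equation}
\Sigma(x)\ge\frac{20\,\zeta(3/2)}{(2\pi)^{3/2}}\,x
-\frac{147\,\zeta(5/2)}{4(2\pi)^{5/2}}\,x^2
\ge3.317x-0.499x^2\ge2.81x .
\end{equation}
Therefore $x^{-1/2}+\Sigma\ge3(2.81/4)^{1/3}>2.66$ for $x\le1$.

The function $d$ rises to a single maximum and then falls to $3$, while $d<3$
on $[0,1/2\pi]$. For $x\ge1$ we thus have $\Sigma(x)\ge\Sigma(1)\ge2.81$.
Finally, $6|\zeta(1/2)|/\sqrt{2\pi}>3.49$. The bracket in Eq.~(\ref{eq:J})
therefore exceeds $6.15$ for all $x$. Since $6.15\times15\pi/32>9$, this proves
Eq.~(\ref{eq:cond}).

\section{Stability and uniqueness}
\label{app:u}

The change of variable and the quadratic-form identity below are those used by
Luo \cite{Luo} for nonlinearities made of two powers. Mass monotonicity for that
case is also proved in Ref.~\cite{Ricaud}. Our $f$ is not of this form, so we
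derive the identity for general $f$ and supply a different lower bound.

Let $\phi$ be any droplet. It has $\mu<0$, since otherwise it would be
superharmonic at large $r$ and could not decay faster than $1/r$. Define
$h=-r\phi'/\phi$ and $A=2r^2(\mu-f')$. Equation~(\ref{eq:GPE}) becomes
\begin{equation}
rh'=h^2-h+A .
\label{eq:ric}
\end{equation}

\emph{A pointwise bound.} We claim that
\begin{equation}
A+(h-1)^2\ge0 .
\label{eq:A}
\end{equation}
Put $u=r\phi$ and $V=2(f'-\mu)$. Then $u''=Vu$, and the left side of
Eq.~(\ref{eq:A}) equals $(u'^2-Vu^2)/\phi^2$. The claim is clear where $V\le0$.
At the center $V\le0$, because $\phi$ is maximal there. Also $f'$ is convex in
$n$, with $f'(0)=0>\mu$. Hence $V>0$ only on an outer region $r>r_1$, on which
$V'(r)>0$. There $(u'^2-Vu^2)'=-V'u^2<0$, and $u'^2-Vu^2$ vanishes at infinity.
It is therefore positive, which proves the claim.

\emph{The quadratic form.} Let $v\perp\phi$ be radial, smooth and compactly
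supported. Define
\begin{equation}
\theta(r)=\frac{2}{r^3\phi^2}\int_0^rs^2\phi v\,ds,\qquad
z=\tfrac12r\phi\,\theta'.
\end{equation}
Then $v=D\theta+z$. The function $\theta$ is regular at the origin and has
compact support, so no boundary terms arise below. Omitting the angular factor
$4\pi$, Eq.~(\ref{eq:X}) gives
\begin{align}
\langle D\theta,\hat L_+D\theta\rangle
&=\int r^2\left[X\phi D\theta^2+\tfrac12D^2\theta'^2\right]dr,\\
2\langle z,\hat L_+D\theta\rangle
&=\int r^3\phi\,\theta'\left[X\phi\theta-D'\theta'
-\tfrac12D\theta''-D\theta'/r\right]dr .
\end{align}
The terms containing $X$ add up to $X(r^3\phi^2\theta^2/2)'$. We integrate this
and the $\theta'\theta''$ term by parts, and use $D=(\frac32-h)\phi$. The
result is
\begin{equation}
\langle v,\hat L_+v\rangle=\langle z,\hat L_+z\rangle
+\int\left[(3-2h+3rh')z^2-\tfrac12r^3\phi^2\frac{dX}{dr}\theta^2\right]dr .
\label{eq:id}
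\end{equation}

The translation mode satisfies $(\hat L_++r^{-2})\phi'=0$. Writing $z=\phi't$
and $\rho=r^2\phi'^2$, we obtain
\begin{equation}
\langle z,\hat L_+z\rangle=\int\left(\tfrac12\rho\,t'^2-z^2\right)dr .
\end{equation}
Expanding $\int\rho\,(t'+\beta t)^2dr\ge0$ with $\beta=\phi'/\phi$ gives
\begin{equation}
\int\rho\,t'^2dr\ge\int\left[(\rho\beta)'-\rho\beta^2\right]t^2dr
=\int(4h-3A-2h^2)z^2dr .
\end{equation}
By Eq.~(\ref{eq:ric}), the total coefficient of $z^2$ in Eq.~(\ref{eq:id}) is
then at least $\frac12(4-6h+4h^2+3A)$. With Eq.~(\ref{eq:A}), we arrive at
\begin{equation}
\langle v,\hat L_+v\rangle\ge\frac12\int\left[(1+h^2)z^2
-r^3\phi^2\frac{dX}{dr}\theta^2\right]dr .
\end{equation}
By density and Fatou's lemma, this extends to all radial $v\perp\phi$ in
$H^1$. When $dX/dr<0$, the right side is strictly positive for $v\ne0$. The
form is then coercive on this subspace, since the continuum of $\hat L_+$
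starts at $|\mu|>0$.

\emph{Stability.} The nodeless translation mode is the ground state of
$\hat L_+$ at angular momentum $l=1$. Hence $\hat L_+>0$ for $l\ge2$, and there
is a negative radial eigenvalue. Positivity on $\phi^\perp$ leaves no other
nonpositive radial eigenvalue. Since $\hat L_-\ge0$ with kernel $\phi$, all
frequencies are real, and the only zero modes are the phase and the
translations.

As $\hat L_+$ is invertible on radial functions, the droplet continues smoothly
in $\mu$, with $dN/d\mu=2\langle\phi,v_0\rangle$ and $v_0=\hat L_+^{-1}\phi$.
If $\langle\phi,v_0\rangle=0$, then $v_0\perp\phi$ and
$\langle v_0,\hat L_+v_0\rangle=0$, which is impossible. If
$\langle\phi,v_0\rangle>0$, then $\hat L_+$ is positive on both $v_0$ and
$\phi^\perp$, which are $\hat L_+$-orthogonal and span the radial space. This
contradicts the negative eigenvalue. Thus $dN/d\mu<0$.

\emph{Uniqueness.} We use the shooting argument of Kwong and McLeod
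\cite{Kwong,McLeod,LRN}. Fix $\mu\in(\mu_0,0)$, and let $\alpha_1<\alpha_2$ be
the two roots of $f'(\alpha^2)=\mu$. A droplet has central value
$\alpha=\phi(0)\in(\alpha_1,\alpha_2)$. The radial solution starting from any
such $\alpha$ initially decreases. It then crosses zero, or turns upward at a
positive value, or decays to zero. Monotone convergence to $\alpha_1$ is
excluded, because the linearization there oscillates. The first two behaviors
define disjoint open sets of $\alpha$.

At a droplet, $\partial_\alpha\phi$ is the regular zero-energy solution of
$\hat L_+$. By Sturm's theorem it has exactly one node. It is not normalizable,
so it and its derivative tend to $-\infty$. At large $r$, the difference
$\Delta$ between a neighboring solution and the droplet obeys
$\nabla^2\Delta=c(r)\Delta$, with $c$ bounded below by a positive constant as
long as both solutions are small. Hence $|\Delta|$ keeps growing. Slightly
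larger $\alpha$ therefore cross zero, and slightly smaller $\alpha$ turn
upward.

Droplet values of $\alpha$ are thus isolated. Between two consecutive ones
there would be an interval covered by two disjoint, nonempty open sets, which
is impossible. So there is at most one droplet for each $\mu$.

A droplet exists for every $\mu\in(\mu_0,0)$ \cite{BL}. None exists for
$\mu\le\mu_0$, because of the identity $K=-3\int(f-\mu n)$. All droplets
therefore lie on one smooth branch, along which $N(\mu)$ decreases strictly. By
Sec.~\ref{sec:exist}, this branch takes every value $N>0$. Each value is thus
taken exactly once.

\begin{thebibliography}{99}
\bibitem{Petrov} D. S. Petrov, Phys. Rev. Lett. \textbf{115}, 155302 (2015).
\bibitem{Cabrera} C. R. Cabrera \emph{et al.}, Science \textbf{359}, 301 (2018).
\bibitem{Semeghini} G. Semeghini \emph{et al.}, Phys. Rev. Lett. \textbf{120}, 235301 (2018).
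\bibitem{WHL} J. Wang, H. Hu, and X.-J. Liu, arXiv:2007.00888.
\bibitem{OA} M. Ota and G. E. Astrakharchik, SciPost Phys. \textbf{9}, 020 (2020).
\bibitem{Guebli} N. Guebli and A. Boudjem\^aa, arXiv:2108.08632.
\bibitem{WLH} J. Wang, X.-J. Liu, and H. Hu, arXiv:2010.14729.
\bibitem{Aybar} E. Aybar and M. \"O. Oktel, arXiv:1805.06261.
\bibitem{VanLoock} J. Van Loock, D. Ahmed-Braun, and J. Tempere, arXiv:2604.24375.
\bibitem{Spada} G. Spada, S. Pilati, and S. Giorgini, arXiv:2304.12334.
\bibitem{He} L. He, P. Gao, and Z.-Q. Yu, arXiv:1910.12776.
\bibitem{Son} D. T. Son, M. Stephanov, and H.-U. Yee, arXiv:2006.01156.
\bibitem{Baena} J. S\'anchez-Baena, C. Politi, F. Maucher, F. Ferlaino, and T. Pohl, Nat. Commun. \textbf{14}, 1868 (2023).
\bibitem{OG} M. Ota and S. Giorgini, arXiv:2008.05246.
\bibitem{HLM} B. I. Halperin, T. C. Lubensky, and S.-K. Ma, Phys. Rev. Lett. \textbf{32}, 292 (1974).
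\bibitem{GNN} B. Gidas, W.-M. Ni, and L. Nirenberg, Adv. Math. Suppl. Stud. \textbf{7A}, 369 (1981).
\bibitem{JL} L. Jeanjean and S.-S. Lu, arXiv:2108.04142.
\bibitem{Strauss} W. A. Strauss, Commun. Math. Phys. \textbf{55}, 149 (1977).
\bibitem{Weinstein} M. I. Weinstein, Commun. Math. Phys. \textbf{87}, 567 (1983).
\bibitem{Linde} A. D. Linde, Nucl. Phys. B \textbf{216}, 421 (1983).
\bibitem{Soave} N. Soave, arXiv:1811.00826.
\bibitem{Kwong} M. K. Kwong, Arch. Ration. Mech. Anal. \textbf{105}, 243 (1989).
\bibitem{Luo} H. Luo, arXiv:2611.38524.
\bibitem{Ricaud} J. Ricaud, arXiv:2612.22830.
\bibitem{McLeod} K. McLeod, Trans. Amer. Math. Soc. \textbf{339}, 495 (1993).
\bibitem{LRN} M. Lewin and S. Rota Nodari, Calc. Var. Partial Differ. Equ. \textbf{59}, 197 (2020).
\bibitem{BL} H. Berestycki and P.-L. Lions, Arch. Ration. Mech. Anal. \textbf{82}, 313 (1983).
\end{thebibliography}

\end{document}
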